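\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\L}{\mathrm{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\begin{document}
\title{Cubical singular Brascamp-Lieb inequalities by heat flow}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the cubical singular Brascamp-Lieb inequality of Durcik and Thiele, Theorem \ref{mainthm} below, using a finite chain of subsolutions of the heat equation.
\end{abstract}

\maketitle

\section{Introduction}

A Brascamp-Lieb form is the integral of a product of functions, each composed with a linear surjection. Bennett, Carbery, Christ, and Tao \cite{BCCT} characterized the $\L^p$ boundedness of such forms by a dimension condition. The form is called singular when one of the factors is a Calder\'on-Zygmund kernel; see \cite{survey} for an overview. Durcik and Thiele \cite{DT} showed that the dimension condition still decides boundedness at the symmetric exponent if the remaining factors are arranged on the corners of a cube. The purpose of this note is to simplify the proof of their theorem.

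Let $m\ge 1$ and let $Q$ be the set of maps $j:\{1,\dots,m\}\to\{0,1\}$, which we call corners. Denote the coordinates of $x\in\R^{2m}$ by $x_k^a$, where $1\le k\le m$ and $a\in\{0,1\}$, and put
$$\Pi_jx:=(x_1^{j(1)},\dots,x_m^{j(m)})^T.$$
We consider tempered distributions $K$ on $\R^m$ whose Fourier transform is a function with
\begin{equation}\label{symbol}
|\partial^\alpha\widehat K(\xi)|\le|\xi|^{-|\alpha|}\qquad(\xi\neq0,\ |\alpha|\le m+1).
\end{equation}
Our convention is $\widehat f(\xi)=\int f(y)e^{-iy\cdot\xi}\,dy$. Since \eqref{symbol} is dilation invariant, a factor $2\pi$ in the exponent would lead to the same kernels. For Schwartz functions $F_j$ on $\R^m$, the product $G:=\prod_{j\in Q}F_j\circ\Pi_j$ is a Schwartz function on $\R^{2m}$. Given a linear surjection $\Pi:\R^{2m}\to\R^m$, one defines as usual
\begin{equation}\label{form}
\int_{\R^{2m}}G(x)K(\Pi x)\,dx:=(2\pi)^{-m}\int_{\R^m}\widehat G(-\Pi^T\xi)\widehat K(\xi)\,d\xi .
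\end{equation}

\begin{theorem}[Durcik and Thiele \cite{DT}]\label{mainthm}
The following three properties of a linear surjection $\Pi:\R^{2m}\to\R^m$ are equivalent.
\begin{enumerate}
\item Every subspace $V$ of $\ker\Pi$ satisfies
$$\dim V\le\sum_{j\in Q}2^{-m}\dim(\Pi_jV),$$
and equality holds for $V=\ker\Pi$.
\item The matrix $\Pi\Pi_j^T$ is invertible for every $j\in Q$.
\item There is a constant $C$ such that
\begin{equation}\label{mainineq}
\Big|\int_{\R^{2m}}\Big(\prod_{j\in Q}F_j(\Pi_jx)\Big)K(\Pi x)\,dx\Big|\le C\prod_{j\in Q}\|F_j\|_{2^m}
\end{equation}
for all $K$ satisfying \eqref{symbol} and all Schwartz functions $F_j$.
\end{enumerate}
\end{theorem}

The theorem in \cite{DT} allows the number of derivatives in \eqref{symbol} to be any sufficiently large $N=N(m)$, and the proof there uses $3m$ of them. The value $m+1$ comes out of our argument at no extra cost.

We first dispose of the elementary implications, as in \cite{DT}, by comparing each property with
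\begin{equation}\label{transversal}
\ker\Pi\cap\ker\Pi_j=\{0\}\quad\text{for all }j\in Q.
\end{equation}
If \eqref{transversal} holds, then $\dim(\Pi_jV)=\dim V$ for all $V\subseteq\ker\Pi$, which gives (1). Conversely, (1) with $V=\ker\Pi$ forces $\dim(\Pi_jV)=m$ for each $j$, which is \eqref{transversal}. Property (2) is equivalent to \eqref{transversal} as well, because $\Pi_j^T$ maps $\R^m$ bijectively onto $\ker\Pi_{1-j}$.

Now suppose that $0\neq v\in\ker\Pi\cap\ker\Pi_l$ for some $l\in Q$. Let $I$ be the segment from $0$ to $Mv$, where $M\ge1$. Choose smooth functions $0\le F_j\le1$ that equal $1$ within distance $1$ of $\Pi_jI$ and vanish beyond distance $2$. For $\widehat K=1$, the form \eqref{form} is a positive multiple of the integral of $G$ over $\ker\Pi$, and so it is at least $cM$ with $c>0$. The right-hand side of \eqref{mainineq} is $O(M^{1-2^{-m}})$, since $\Pi_lI$ is a point. Thus (3) implies \eqref{transversal}. It remains to deduce (3) from (2).

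The known approach to this implication alternates the Cauchy-Schwarz inequality with a telescoping identity, gaining one reflection symmetry of the tuple $(F_j)$ in each round. It was introduced by Kova\v{c} \cite{K:tp}, \cite{K:bell} in dyadic models, extended to hypergraphs by Stip\v{c}i\'c \cite{St}, and carried out with Gaussians for $m=2$ in \cite{D:L4}, \cite{DKST}. For general $\Pi$ the telescoping leaves an error term. In \cite{DT} this is handled by an induction over multipliers that vanish on a subspace. Each step involves a cone decomposition, an expansion into shifted Gaussians, and several changes of $\Pi$, during which all principal minors of a matrix must be kept under control. Durcik, Slav\'ikov\'a, and Thiele \cite{DST} localize this induction. They obtain sparse bounds and a larger range of exponents, neither of which we pursue here.

We keep three ideas from \cite{DT}: induction on the number of symmetries, division by the symbol of a mixed second derivative of a Gaussian, and a power gain from separated scales in the error term. The simplification comes from giving each direction of the cube its own time variable and letting the heat flow act on the functions. All symmetrizations then reduce to one pointwise inequality, \eqref{chain} below, in which neither $\Pi$ nor $K$ occurs. We integrate it against a single weight, which majorizes every Littlewood-Paley piece that appears. The map $\Pi$ is never changed, no cones or shifts are needed, and the induction becomes a recursion $E_n\le C(1+E_{n+1})$ between numbers.

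The functions in \eqref{chain} are continuous relatives of the dyadic Bellman functions in \cite{K:bell}. Heat flow is also a familiar tool for non-singular Brascamp-Lieb inequalities \cite{CLL}, \cite{BCCT}, and it is combined with Bellman functions for paraproducts in \cite{KS}. The proof below uses no result from any of these papers.

\section{Symmetrized heat extensions and the inductive statement}
\label{sec:inductive}

From now on $\Pi$ satisfies (2) of Theorem \ref{mainthm}, and $C$ denotes constants that depend only on $m$ and $\Pi$. By multilinearity we may take the $F_j$ real valued with $\|F_j\|_{2^m}=1$. For functions $B$ on $\R^{2m}$ and $w$ on $\R^m$ we write
$$\langle B,w\rangle:=\int_{\R^{2m}}B(x)w(\Pi x)\,dx.$$
By \eqref{transversal}, $x\mapsto(\Pi_jx,\Pi x)$ is a linear change of variables. Hence
\begin{equation}\label{product}
\langle|f|\circ\Pi_j,|w|\rangle\le C\|f\|_1\|w\|_1 .
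\end{equation}

Let $s\in[0,\infty)^m$ be a vector of times, and let $e_1,\dots,e_m$ be the standard basis of $\R^m$. With $\partial_k^a$ the derivative in $x_k^a$, put
$$D_k:=\partial_k^0\partial_k^1,\qquad\Delta_k:=(\partial_k^0)^2+(\partial_k^1)^2,\qquad L_k:=\Delta_k-\partial_{s_k}.$$
We write $e^{t\Delta_k}$ for the heat semigroup in the two variables $x_k^0,x_k^1$, and $e^{s\cdot\Delta}:=\prod_ke^{s_k\Delta_k}$.

A \emph{face} of the cube is a map $\sigma:\{1,\dots,m\}\to\{0,1,*\}$. The direction $k$ is \emph{free} if $\sigma(k)=*$ and \emph{fixed} otherwise, and $|\sigma|$ is the number of fixed directions. For $j\in Q$, let $\sigma j$ be the corner that agrees with $\sigma$ in the fixed directions and with $j$ in the free ones. For $x\in\R^{2m}$, let $\sigma x$ be the point obtained by replacing both $x_k^0$ and $x_k^1$ by $x_k^{\sigma(k)}$ for every fixed $k$. Then $\Pi_j(\sigma x)=\Pi_{\sigma j}x$. Define
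$$G_\sigma:=\prod_{j\in Q}F_{\sigma j}\circ\Pi_j,\qquad B_\sigma(x,s):=(e^{s\cdot\Delta}G_\sigma)(\sigma x),\qquad B_n:=\sum_{|\sigma|=n}B_\sigma .$$
We abbreviate $B_n(\cdot,s)$ to $B_n(s)$. Derivatives are always taken before a value of $s$ is substituted. The two ends of this chain are
$$B_0(0)=G,\qquad B_{m+1}=0.$$

Convergence causes no difficulty. The Schwartz function $e^{s\cdot\Delta}G_\sigma$ depends smoothly on $s$, and $|\sigma x|\ge|\Pi_{\sigma j}x|$ for any $j$. So each derivative of $B_\sigma$ is $O((1+|\Pi_{\sigma j}x|)^{-m-1})$, locally uniformly in $s$. Together with \eqref{product}, this justifies the integrations by parts, the differentiations under the integral sign, and the uses of Fubini's theorem below.

\begin{lemma}[Properties of the chain]\label{lem:chain}
Let $0\le n\le m$ and $s\in[0,\infty)^m$. For every integrable $w$,
\begin{equation}\label{size}
|\langle B_n(s),w\rangle|\le C\|w\|_1 .
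\end{equation}
For $1\le k\le m$ and $t\ge0$ we have, pointwise on $\R^{2m}$,
\begin{equation}\label{chain}
|e^{t\Delta_k}D_kB_n(s)|\le L_kB_{n+1}(s+te_k).
\end{equation}
In particular, $L_kB_{n+1}\ge0$.
\end{lemma}

\begin{proof}
We have $e^{s\cdot\Delta}(f\circ\Pi_j)=(f*\gamma_s)\circ\Pi_j$ with a probability measure $\gamma_s$ on $\R^m$. The inequality between the arithmetic and geometric means, applied to $|G_\sigma|$, therefore gives
$$|B_\sigma(x,s)|\le2^{-m}\sum_{j\in Q}\big(|F_{\sigma j}|^{2^m}*\gamma_s\big)(\Pi_{\sigma j}x).$$
Now \eqref{size} follows from \eqref{product}.

To prove \eqref{chain}, fix $k$. The faces split into triples $\sigma,\sigma_0,\sigma_1$ that agree outside $k$ and take the values $*,0,1$ at $k$. Consider one triple, and let $x'$ collect the coordinates other than $x_k^0,x_k^1$. Let $h_a(x_k^a,x')$ be the product of those factors of $G_\sigma(x)$ for which $j(k)=a$. Then
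$$G_\sigma(x)=h_0(x_k^0,x')h_1(x_k^1,x'),\qquad G_{\sigma_a}(x)=h_a(x_k^0,x')h_a(x_k^1,x').$$
For $z\in\R^{2m-2}$, let $u_a=u_a(x_k^a,s_k,z)$ be the one-dimensional heat extension of $h_a(\cdot,z)$, evaluated at the point $x_k^a$ and the time $s_k$. In the directions other than $k$, the heat flow followed by the substitution $x\mapsto\sigma x$ amounts to integration in $z$ against a probability measure $\nu$. This measure is the same for the three faces and does not depend on $x_k^0$, $x_k^1$, $s_k$. Thus
$$B_\sigma=\int u_0u_1\,d\nu,\qquad B_{\sigma_a}=\int u_a^2\,d\nu .$$
Write $u_a':=\partial_k^au_a$. Since $u_a$ solves the heat equation and does not depend on $x_k^{1-a}$,
\begin{align*}
D_kB_\sigma&=\int u_0'u_1'\,d\nu,& L_kB_\sigma&=0,\\
D_kB_{\sigma_a}&=0,& L_kB_{\sigma_a}&=2\int(u_a')^2\,d\nu .
\end{align*}
By the semigroup property and $|u_0'u_1'|\le(u_0')^2+(u_1')^2$,
$$|e^{t\Delta_k}D_kB_\sigma(s)|=|D_kB_\sigma(s+te_k)|\le L_k(B_{\sigma_0}+B_{\sigma_1})(s+te_k).$$
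Sum this over the faces $\sigma$ with $|\sigma|=n$ in which $k$ is free. The remaining terms of $B_n$ have $k$ fixed and are annihilated by $D_k$. The remaining terms of $B_{n+1}$ have $k$ free and are annihilated by $L_k$. This proves \eqref{chain}.
\end{proof}

We dilate functions on $\R^m$ parabolically, setting $f_t(y):=t^{-m/2}f(t^{-1/2}y)$. Thus $\widehat{f_t}(\xi)=\widehat f(\sqrt t\,\xi)$. Call $\phi$ a \emph{bump} if $\widehat\phi$ is supported in $\{1\le|\xi|\le2\}$ and
$$\|\phi\|_*:=\max_{|\alpha|\le m+1}\|\partial^\alpha\widehat\phi\|_\infty<\infty.$$
Integration by parts shows that a bump and each of its derivatives are bounded by a multiple of $\|\phi\|_*(1+|y|)^{-m-1}$.

Next we choose the weight. Fix a Schwartz function $\eta\ge0$ of integral one with $\widehat\eta$ supported in $\{|\xi|\le1/2\}$, for instance a normalized square of a real band-limited function. Define $W$ by
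$$\widehat W(\xi):=e^{-|\xi|}\,\widehat\eta(\xi).$$
Then $W$ is the convolution of $\eta$ with the Poisson kernel $c_m(1+|y|^2)^{-(m+1)/2}$. It has integral one, it is comparable to $(1+|y|)^{-m-1}$, and $\partial^\alpha W=O((1+|y|)^{-m-1-|\alpha|})$. In particular, every bump satisfies
\begin{equation}\label{majorant}
|\phi|\le C\|\phi\|_*W.
\end{equation}

For $1\le n\le m+1$ define the energy
$$E_n:=\sup_{\lambda\in[0,2]^m}\ \sum_{k=1}^m\lambda_k\int_0^\infty\langle L_kB_n(t\lambda),W_t\rangle\,dt .$$
All integrands are nonnegative by Lemma \ref{lem:chain}, so $E_n$ is well defined in $[0,\infty]$.

\begin{lemma}[The inductive statement]\label{indstep}
The energies have the following two properties.
\begin{enumerate}
\item Let $0\le n\le m$ and $\lambda\in[0,1]^m$. If $(\phi^{(t)})_{t>0}$ is a measurable family of bumps with $\|\phi^{(t)}\|_*\le1$, then
$$\int_0^\infty|\langle B_n(t\lambda),(\phi^{(t)})_t\rangle|\,\frac{dt}t\le CE_{n+1}.$$
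\item If $1\le n\le m$, then $E_n\le C(1+E_{n+1})$.
\end{enumerate}
\end{lemma}

Let us see how this gives Theorem \ref{mainthm}. Since $E_{m+1}=0$, part (2) yields $E_1\le C$. Fix a smooth radial function $\chi\ge0$, supported in $\{1\le|\xi|\le2\}$, with $\int_0^\infty\chi(\sqrt r\,\xi)\,dr/r=1$ for $\xi\neq0$. Define the Littlewood-Paley pieces $K^{(r)}$ of a kernel $K$ by
\begin{equation}\label{pieces}
\widehat{K^{(r)}}(\xi):=\chi(\xi)\widehat K(\xi/\sqrt r),\quad\text{so that}\quad\widehat K(\xi)=\int_0^\infty\widehat{K^{(r)}}(\sqrt r\,\xi)\,\frac{dr}r .
\end{equation}
The symbol estimates \eqref{symbol} imply $\|K^{(r)}\|_*\le C$. Insert \eqref{pieces} into \eqref{form} and apply part (1) with $n=0$ and $\lambda=0$. This gives
$$\Big|\int_{\R^{2m}}G(x)K(\Pi x)\,dx\Big|=\Big|\int_0^\infty\langle B_0(0),(K^{(r)})_r\rangle\,\frac{dr}r\Big|\le CE_1\le C,$$
which is \eqref{mainineq}. The next two sections prove the two parts of Lemma \ref{indstep}.

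\section{Proof of (1) of Lemma \ref{indstep}}

For $\xi\in\R^m$, denote the coordinates of $\Pi^T\xi\in\R^{2m}$ by $\xi_k^a$, and put
$$q_k(\xi):=\xi_k^0\xi_k^1,\qquad p_k(\xi):=(\xi_k^0)^2+(\xi_k^1)^2 .$$
On functions of the form $w\circ\Pi$, the operators $D_k$, $\Delta_k$, and $e^{t\Delta_k}$ act by multiplying $\widehat w$ by $-q_k$, $-p_k$, and $e^{-tp_k}$, respectively.

The polynomials $q_1,\dots,q_m$ have no common zero other than the origin. Indeed, at a common zero $\xi$ we can pick $j\in Q$ with $\xi_k^{j(k)}=0$ for all $k$. Then $(\Pi\Pi_j^T)^T\xi=0$, and so $\xi=0$ by (2) of Theorem \ref{mainthm}.

Consequently, if $\phi$ is a bump with $\|\phi\|_*\le1$, the formula
$$\widehat{\psi^{(k)}}:=-\frac{q_k\,e^{p_k}}{q_1^2+\dots+q_m^2}\,\widehat\phi$$
defines bumps with $\|\psi^{(k)}\|_*\le C$. They satisfy $\widehat\phi=-\sum_kq_ke^{-p_k}\widehat{\psi^{(k)}}$. Evaluating this identity at $\sqrt t\,\xi$ and inverting the Fourier transform, we find
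$$\phi_t\circ\Pi=t\sum_{k=1}^mD_ke^{t\Delta_k}\big((\psi^{(k)})_t\circ\Pi\big).$$
Pair this with $B_n(s)$ and move the symmetric operator $D_ke^{t\Delta_k}$ to the other side. By \eqref{chain} and \eqref{majorant},
\begin{align*}
|\langle B_n(s),\phi_t\rangle|&\le t\sum_{k=1}^m\big|\langle e^{t\Delta_k}D_kB_n(s),(\psi^{(k)})_t\rangle\big|\\
&\le Ct\sum_{k=1}^m\langle L_kB_{n+1}(s+te_k),W_t\rangle .
\end{align*}
Taking $\phi=\phi^{(t)}$ and $s=t\lambda$ and integrating in $t$, we obtain
$$\int_0^\infty|\langle B_n(t\lambda),(\phi^{(t)})_t\rangle|\,\frac{dt}t\le C\sum_{k=1}^m\int_0^\infty\langle L_kB_{n+1}(t(\lambda+e_k)),W_t\rangle\,dt .$$
The vector $\lambda+e_k$ lies in $[0,2]^m$ and its $k$-th entry is at least $1$. Hence each integral on the right is at most $E_{n+1}$, which proves (1). \qed

\section{Proof of (2) of Lemma \ref{indstep}}

Fix $\lambda\in[0,2]^m$ and let
$$b(t):=\langle B_n(t\lambda),W_t\rangle .$$
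By \eqref{size}, we have $|b(t)|\le C$ for all $t>0$. Define $R$ by
$$\widehat R(\xi):=\tfrac12\,\xi\cdot\nabla\widehat W(\xi)-\sum_{k=1}^m\lambda_kp_k(\xi)\widehat W(\xi),$$
so that $(\partial_t+\sum_k\lambda_k\Delta_k)(W_t\circ\Pi)=t^{-1}R_t\circ\Pi$. The chain rule and integration by parts in $x$ give
$$\sum_{k=1}^m\lambda_k\langle L_kB_n(t\lambda),W_t\rangle=-b'(t)+t^{-1}\langle B_n(t\lambda),R_t\rangle .$$
Integrate over a compact interval and let it increase to $(0,\infty)$. Since the left-hand side is nonnegative, we conclude that
\begin{equation}\label{green}
\sum_{k=1}^m\lambda_k\int_0^\infty\langle L_kB_n(t\lambda),W_t\rangle\,dt\le C+\int_0^\infty|\langle B_n(t\lambda),R_t\rangle|\,\frac{dt}t .
\end{equation}

It remains to estimate the last integral. Explicitly,
$$\widehat R(\xi)=e^{-|\xi|}\Big(\tfrac12\,\xi\cdot\nabla\widehat\eta(\xi)-\tfrac12|\xi|\,\widehat\eta(\xi)-\sum_{k=1}^m\lambda_kp_k(\xi)\widehat\eta(\xi)\Big).$$
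This function is supported in $\{|\xi|\le1/2\}$ and satisfies $|\partial^\alpha\widehat R(\xi)|\le C|\xi|^{1-|\alpha|}$ for $\xi\ne0$ and $|\alpha|\le m+1$. Therefore the pieces $R^{(r)}$, defined as in \eqref{pieces}, vanish for $r<4$ and obey $\|R^{(r)}\|_*\le Cr^{-1/2}$. It follows that
$$R_t=\int_4^\infty(R^{(r)})_{rt}\,\frac{dr}r,$$
with absolute convergence in $\L^1$. For each $r$ we replace $t$ by $t/r$. As $\lambda/r\in[0,1]^m$, part (1) of Lemma \ref{indstep} applies and gives
\begin{align*}
\int_0^\infty|\langle B_n(t\lambda),R_t\rangle|\,\frac{dt}t&\le\int_4^\infty\int_0^\infty|\langle B_n(t\lambda/r),(R^{(r)})_t\rangle|\,\frac{dt}t\,\frac{dr}r\\
&\le CE_{n+1}\int_4^\infty r^{-1/2}\,\frac{dr}r\le CE_{n+1}.
\end{align*}
Inserting this into \eqref{green} and taking the supremum over $\lambda$ proves (2). The proof of Theorem \ref{mainthm} is complete. \qed

\end{document}
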